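# Multiphonon Dissipation in Friction from the Exact Evolution of the Reduced Density Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adsorbate whose frequency Ω exceeds the highest substrate frequency ω₀ can give its energy to the lattice only by multiphonon emission. We derive this relaxation rigorously from the Schrödinger equation, for the full Morse bond, any positive temperature, and every order $n\ge2$, where $(n-1)\omega_0<\Omega<n\omega_0$. As the anharmonicity tends to zero, the populations of the reduced density matrix converge to the solution of a linear master equation, uniformly over times far longer than the relaxation time. No Born or Markov approximation is made, and the sharp Debye spectrum is allowed. The relaxation time is given by an explicit recursion. For the Morse bond we prove that the $n$-phonon amplitude is at least $(2n-1)!/n!$, in units in which the direct vertex has modulus $2^n-1$. The Golden Rule with that vertex alone therefore underestimates the three-phonon rate by a factor of more than 8, and the four-phonon rate by a factor of at least 196.

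## I. Introduction

When an asperity or an adsorbed molecule slips, its stored elastic energy is left in the vibration of its bond to the substrate. Özpineci, Leitner and Ciraci [1] studied how this energy reaches the lattice. From a Morse bond they kept the single coupling $uv^2$, where $u$ and $v$ are the displacements of the adsorbate and of the surface atom. They then iterated a Redfield-like step for the reduced density matrix (RDM), holding the reservoir in equilibrium and imposing energy conservation at each step. Numerically they found exponential decay. Their relaxation time diverges at $\Omega=2\omega_0$, where two-phonon emission ends.

Multiphonon rates are usually computed from the Golden Rule with the direct $n$-phonon vertex [2–4]. It has been recognized that iterated vertices of lower order can compete with this term [5], and resummations exist for strongly excited modes [6]. These calculations do not control their errors.

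Rigorous master equations begin with Davies [7]. They are known to hold for all times for finite-level systems coupled linearly to a bosonic bath [8]. Error bounds at every order are available for bounded system operators and Gaussian baths with sufficiently fast decay of correlations [9]. Return to equilibrium has been proved for weakly anharmonic oscillators that are already damped in the harmonic approximation [10]. None of these results covers the present problem. The harmonic damping is absent (compare Ref. [11]), the coupling is unbounded and nonlinear, and Debye correlations decay slowly. For $n\ge3$ even the second-order rate vanishes. Higher-order Golden Rules have been established for radiation damping in classical wave equations [12], but without thermal or quantum fluctuations.

Here the relaxation law is proved for all $n$. To our knowledge this is the first derivation of multiphonon relaxation above a phonon band from the exact quantum dynamics. We adapt three known tools: Birkhoff normal forms [12], perturbed test functions [13], and a priori bounds from a stationary Gibbs state [14]. The estimate that joins them is Lemma 2, which shows that phonons yet to reach the adsorbate remain almost thermal.

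Section II states and proves the evolution law for a general bond. Section III verifies its hypotheses for an adsorbate on a Debye solid. Section IV treats the slip step and the frequency dependence of the relaxation time, and Sec. V concludes.

## II. Evolution of the Reduced Density Matrix

We set $\hbar=1$, fix a unit of length, and fix the inverse temperature $0<\beta<\infty$. Consider one local mode and $L$ band modes, with $0<\omega_j\le\omega_0$:

$$
\begin{gathered}
H=H_0+\alpha^{-2}Y(\alpha x),\qquad H_0=\Omega\, b^\dagger b+\sum_j\omega_ja_j^\dagger a_j,\\
x=\kappa(b+b^\dagger)+\phi,\qquad \phi=\sum_jg_j(a_j+a_j^\dagger).
\end{gathered}\tag{1}
$$

The constants $\kappa,g_j$ are real. The function $Y$ is real and smooth, is $O(z^3)$ at the origin, and grows at most exponentially. The total potential energy is assumed bounded below. As $L\to\infty$ we require:

- **(A1)** $\Omega$ and $\kappa$ converge, and in the limit $(n-1)\omega_0<\Omega<n\omega_0$ for an integer $n\ge2$.
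- **(A2)** $\sum_jg_j^2\delta(\omega-\omega_j)$ converges weakly to a density $J(\omega)$, with $J(\omega)/\omega$ of bounded variation, and $\sum_jg_j^2/\omega_j^3$ stays bounded.

The harmonic response function of $x$ is

$$
G(\omega)=\frac{2\Omega\kappa^2}{\Omega^2-\omega^2}+\int_0^{\omega_0}\frac{2\nu J(\nu)}{\nu^2-\omega^2}\,d\nu. \tag{2}
$$

Let $\nu_1,\dots,\nu_n\in[0,\omega_0]$ sum to $\Omega$. For $I\subset[n]=\{1,\dots,n\}$ put $\nu_I=\sum_{i\in I}\nu_i$. By (A1), $\omega_0<\nu_I<\Omega$ whenever $2\le|I|<n$, so $G(\nu_I)$ is real and finite. Starting from $z_{\{i\}}=1$, define

$$
\mathcal M_I=-\sum_{\pi}Y^{(|\pi|+1)}(0)\prod_{B\in\pi}z_B,\qquad z_I=G(\nu_I)\,\mathcal M_I\quad(2\le|I|<n), \tag{3}
$$

where $\pi$ runs over the partitions of $I$ into at least two blocks. Thus $\mathcal M_{[n]}$ is the sum of all tree diagrams. With $n_B$ the Bose function, put

$$
\frac1\tau=\frac{2\pi\kappa^2\alpha^{2n-2}}{n!}(1-e^{-\beta\Omega})\int_{[0,\omega_0]^n}\mathcal M_{[n]}^2\;\delta\Big(\Omega-\sum_i\nu_i\Big)\prod_iJ(\nu_i)[1+n_B(\nu_i)]\,d\nu_i. \tag{4}
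$$

Initially the local mode is in an arbitrary state $\sigma$. The band is independent of it and in harmonic equilibrium under a constant force $F_0$ on $x$, which may be zero. The force is removed at $t=0$. Let $\rho_{\mu\mu}(t)$ be the exact populations of the RDM in the eigenbasis of $N=b^\dagger b$.

**Theorem.** *Assume (A1), (A2) and $1/\tau>0$. Let $\bar n=n_B(\Omega)$, and let $p_\mu(t)$ solve*

$$
\tau\dot p_\mu=(1+\bar n)[(\mu+1)p_{\mu+1}-\mu p_\mu]+\bar n[\mu p_{\mu-1}-(\mu+1)p_\mu] \tag{5}
$$

*with $p_\mu(0)=\sigma_{\mu\mu}$. Then, with $t_*=\exp(\alpha^{-1/(8n)})$,*

$$
\lim_{\alpha\to0}\ \limsup_{L\to\infty}\ \sup_{0\le t\le t_*}\ \sum_\mu|\rho_{\mu\mu}(t)-p_\mu(t)|=0. \tag{6}
$$

The rest of this section is the proof. Throughout,

$$
\eta=\frac1{8n},\qquad T=\alpha^{-1+4\eta},\qquad \epsilon=\alpha^{n-1},\qquad 0\le t\le t_*.
$$

Constants $c$ may depend on the degrees of the polynomials involved and on the operator $y$ below, but not on $\alpha$, $t$ or $L$.

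Let $\langle\cdot\rangle_{\rm th}$ be the average in the Gibbs state $\rho_{\rm th}$ of $H_0$, and let $\phi_s=e^{isH_0}\phi e^{-isH_0}$. Extend $J$ as an odd function. By (A2) and one integration by parts,

$$
C(s)=\langle\phi_s\phi\rangle_{\rm th}=\int_{-\omega_0}^{\omega_0}J(\nu)[1+n_B(\nu)]e^{-i\nu s}d\nu,\qquad |C(s)|\le\frac c{1+|s|}. \tag{7}
$$

The bound persists if a smooth function of $\nu$ is inserted in the integral.

The finite-$L$ correlation functions converge to these limits boundedly and locally uniformly. They will only be integrated against finite measures and over $t\le t_*$. The finite-size errors therefore vanish as $L\to\infty$ at fixed $\alpha$, and we omit them.

### A. Reference states

Choose a smooth function $\chi$ of compact support, equal to 1 on $[-1,1]$, and put

$$
W(x)=\chi(\alpha^\eta x)\,\alpha^{-2}Y(\alpha x),\qquad H_W=H_0+W.
$$

This truncation is removed in part E. The function $W$ equals $\alpha^{1-3\eta}$ times a function of $\alpha^\eta x$ that stays bounded in $C_c^\infty$. Hence, for every $l$, its Fourier transform obeys

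$$
\int|\hat W(\xi)|(1+|\xi|)^l\,d\xi\le c\,\alpha^{1-3\eta}. \tag{8}
$$

We also have $W=\sum_{j=1}^{2n-2}\alpha^jW_j+W_{\rm rem}$, where $W_j\propto x^{j+2}$ are the Taylor terms. Each derivative of $W_{\rm rem}$ is bounded by $c\,\alpha^{2n-1}(1+|x|)^c$. For $|x|\le\alpha^{-\eta}$ this is Taylor's theorem, and elsewhere it follows from $1\le\alpha^\eta|x|$.

Define

$$
\rho_W=\frac{e^{-\beta H_W}}{{\rm Tr}\,e^{-\beta H_0}},\qquad \ell=2F_0\sum_j\frac{g_j}{\omega_j}\sinh\frac{\beta\omega_j}2\,(a_j+a_j^\dagger).
$$

Let $y$ be a fixed finite linear combination of unitaries $e^{iq}$, each $q$ being a Hermitian linear combination of $b,b^\dagger,\ell$. We first study

$$
\psi_t=e^{-iH_Wt}\rho_W^{1/2}\,y\,e^{iH_0t},\qquad \langle X\rangle_t={\rm Tr}\,\psi_t^\dagger X\psi_t. \tag{9}
$$

We regard $\psi_t$ as a vector in the space of Hilbert–Schmidt operators, with norm $\|\cdot\|$. Stationarity of $\rho_W$ gives $\psi_t\psi_t^\dagger\le c\rho_W$.

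With $n_j=n_B(\omega_j)$, the maps

$$
\psi\mapsto\sqrt{1+n_j}\,a_j\psi-\sqrt{n_j}\,\psi a_j,\qquad \psi\mapsto\sqrt{1+n_j}\,\psi a_j^\dagger-\sqrt{n_j}\,a_j^\dagger\psi, \tag{10}
$$

together with their analogues for $b$, are independent annihilation operators with vacuum $\rho_{\rm th}^{1/2}$ [15].

Call a linear combination $q$ of $b,b^\dagger,a_j,a_j^\dagger$ a *field* if $\langle q^\dagger q+qq^\dagger\rangle_{\rm th}\le c$. Left multiplication by $q$ splits into annihilation and creation parts $q^-+q^+$, with $[q^-,q']=\langle qq'\rangle_{\rm th}$. Thermal Wick ordering, written $:\ :$, places the creation parts on the left.

By (10), $\phi_s^-$ is the sum of a left and a right multiplication, with coefficients $O(g_j(1+n_j))$. Both multipliers are fields, by the last condition in (A2).

**Lemma 1.** *If $P$ and $Q$ are products of fields, then $\|P\psi_tQ\|\le c$. Moreover, $\|\rho_W^{1/2}-\rho_{\rm th}^{1/2}\|\le c\,\alpha^{1-3\eta}$ and*

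$$
\|\phi^-_{s_1}\cdots\phi^-_{s_l}\psi_0\|\le c\prod_i(1+|s_i|)^{-1}. \tag{11}
$$

*Proof.* Expand $\rho_W^{1/2}e^{iq}$ in its Dyson series and write $W=\int\hat W(\xi)e^{i\xi x}d\xi$. The term of order $r$ is an integral, over $0<\lambda_1<\dots<\lambda_r<\beta/2$ and against $\prod_i\hat W(\xi_i)d\xi_i$, of the vectors

$$
\Phi=\pm\, e^{i\xi_1x^{\lambda_1}}\cdots e^{i\xi_rx^{\lambda_r}}e^{iq^{\beta/2}}\rho_{\rm th}^{1/2},\qquad x^\lambda=e^{-\lambda H_0}xe^{\lambda H_0}.
$$

Hölder's inequality for traces gives $\|\Phi\|\le1$.

Each $\Phi$ is a joint eigenvector of the annihilation operators. For the annihilation part of a left or right multiplication by a field, the eigenvalue is at most $c\prod_i(1+|\xi_i|)$ in modulus. For $\phi_s^-$ the eigenvalue is $i\langle\phi_s(\sum_i\xi_ix^{\lambda_i}+q^{\beta/2})\rangle_{\rm th}$, which has an extra factor $(1+|s|)^{-1}$ by (7).

Normal ordering now bounds $\|P\Phi Q\|$ by a fixed power of $c\prod_i(1+|\xi_i|)$. By (8), the series converges like an exponential series. This proves all the claims at $t=0$, including the bound on $\|P\rho_W^{1/2}\|$.

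For $t>0$, the inequality $\psi_t\psi_t^\dagger\le c\rho_W$ bounds $\|P\psi_t\|$. Also $\|\psi_tQ\|=\|\psi_0e^{iH_0t}Qe^{-iH_0t}\|$, and free evolution preserves fields. Finally, $\|P\psi_tQ\|^2\le\|P^\dagger P\psi_t\|\,\|\psi_tQQ^\dagger\|$. ∎

**Lemma 2.** *If $s_1,\dots,s_l\ge T$ and $P$ is a product of fields, then*

$$
\|\phi^-_{s_1}\cdots\phi^-_{s_l}\psi_t\|\le cT^{-l}, \tag{12}
$$

$$
|\langle:\phi_{s_1}\cdots\phi_{s_l}P:\rangle_t|\le cT^{-l+1/4}. \tag{13}
$$

*Proof.* Write $\phi_I^-=\prod_{i\in I}\phi^-_{s_i+t-t'}$. Since $[\phi_s^-,x]=C(s)$,

$$
[\phi^-_{[l]},W]=\sum_{\emptyset\ne I\subset[l]}\ \prod_{i\in I}C(s_i+t-t')\ W^{(|I|)}(x)\,\phi^-_{[l]\setminus I}.
$$

Apply Duhamel's formula in $t'$ to $\phi^-_{[l]}\psi_{t'}$. Its initial norm is at most $cT^{-l}$ by (11), and its source term is $-i[\phi^-_{[l]},W]\psi_{t'}$.

By (7), (8) and induction on $l$, a subset with $|I|=r$ contributes at most

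$$
c\,\alpha^{1-3\eta}\,T^{-(l-r)}\int_0^{t_*}\frac{dt'}{(T+t')^r}\le c\,\alpha^{1-3\eta}\,T\ln(1+t_*)\,T^{-l}\le cT^{-l}.
$$

This proves (12).

Now set $t'=t$. The expectation in (13) is a sum of scalar products $(\phi_I^-\psi_t,\,P'\Psi)$, with $P'=\,:P:$ and $\Psi=\phi^-_{[l]\setminus I}\psi_t$. The spectral theorem gives

$$
\|P'\Psi\|\le\|\Psi\|^{1-1/(2r)}\,\|(P'^\dagger P')^r\Psi\|^{1/(2r)}.
$$

The last factor is bounded by Lemma 1. Taking $r\ge2l$ and using (12) gives (13). ∎

### B. Normal form

We work with finite sums of *terms*

$$
X=b^{\dagger r}b^{r'}\int K(ds_1\cdots ds_l):\phi_{s_1}\cdots\phi_{s_l}:, \tag{14}
$$

where the kernel $K$ is a finite complex measure. The term has $l$ *legs* and degree $r+r'+l$. It is *neutral* if $r=r'$, and *charged* otherwise.

The size $|X|$ is the total variation of the kernel, summed over terms. Wick's theorem gives $|XX'|\le c|X||X'|$, and Lemma 1 gives $|\langle X\rangle_t|\le c|X|$.

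Let $\mathcal L_0=i[H_0,\cdot]$. The map $e^{s\mathcal L_0}$ shifts all legs by $s$ and multiplies by $e^{i(r-r')\Omega s}$. A charged term with $l<n$ therefore contains only frequencies of modulus at least $d=\Omega-(n-1)\omega_0>0$.

Choose a real Schwartz function $h_0$ of integral 1 whose Fourier transform is supported in $(-d/2,d/2)$. Put $h(s)=\theta(s)-\int_{-\infty}^sh_0$, with $\theta$ the unit step. This is a rapidly decreasing filter of the kind used in Ref. [16]. Define $\mathcal R$ term by term:

- **(a)** If $X$ is charged and $l<n$, let $\mathcal RX=\int h(s)e^{s\mathcal L_0}X\,ds$.
- **(b)** If $X$ is charged with $l\ge n$, or neutral with $l\ge1$, let $\mathcal RX=\int_0^{2T}e^{s\mathcal L_0}X\,ds$.
- **(c)** If $X$ is neutral and $l=0$, let $\mathcal RX=0$.

Integration by parts gives

$$
\mathcal L_0\mathcal RX=-X+\Pi X+\mathcal EX. \tag{15}
$$

Here $\Pi X=X$ in case (c), $\mathcal EX=e^{2T\mathcal L_0}X$ in case (b), and both vanish otherwise.

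Now treat $H_0+\sum_j\alpha^jW_j$ as a formal series. For $j=1,\dots,n-1$ in turn, let $X_j$ be the part of the coefficient of $\alpha^j$ that belongs to case (a). Apply $\exp(i\alpha^j[S_j,\cdot])$ with the Hermitian operator $S_j=-\mathcal RX_j$. By (15), this removes $X_j$.

A commutator lowers the total degree by at least two, so the coefficient of $\alpha^j$ always has degree at most $j+2$. Its charged terms thus have at most $j+1$ legs. All of them are removed for $j\le n-2$, and at $j=n-1$ only those with $n$ legs survive. Through order $\alpha^{2n-2}$, the transformed Hamiltonian is

$$
H_0+Z+V,\qquad V=\epsilon V_*+O(\epsilon\alpha),\qquad V_*=b^\dagger F+F^\dagger b. \tag{16}
$$

Here $Z=O(\alpha)$ is neutral, $V$ is charged, and $F$ is a band operator with exactly $n$ legs. The kernels of all these operators, and of the $S_j$, decrease faster than any power.

Let $\mathcal U$ be the inverse transformation, truncated at order $\alpha^{2n-2}$, and let $\mathcal L_1=i[Z+V,\cdot]$. Then

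$$
\frac d{dt}\langle\mathcal UX\rangle_t=\langle\mathcal U(\mathcal L_0+\mathcal L_1)X\rangle_t+O(\alpha^{2n-1}|X|). \tag{17}
$$

Indeed, the two formal series agree through order $\alpha^{2n-2}$, and the higher terms are multiple commutators not containing $\mathcal L_0$. The commutator with $W_{\rm rem}$ is a sum of derivatives of $W_{\rm rem}$ times products of fields, so Lemma 1 bounds it.

If $X$ has $l$ legs, all at $s\ge T$, then

$$
|\langle\mathcal UX\rangle_t|\le c|X|\,T^{-l+1/4}. \tag{18}
$$

To see this, note that the legs of the $S_j$ lie in $|s|\le T/2$, apart from a mass smaller than any power of $1/T$. Each leg of $X$ contracted with one of them gives a factor $O(1/T)$ by (7). The uncontracted legs of $X$ are covered by (13).

### C. Equation of motion

Let $f$ be a polynomial in $N$. Define

$$
f_0=f,\qquad B_j=\mathcal L_1f_j,\qquad f_{j+1}=\mathcal RB_j,\qquad \tilde f=\sum_{j=0}^{j_*}f_j,
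$$

with $j_*=2n^2$. By (15),

$$
(\mathcal L_0+\mathcal L_1)\tilde f=\sum_{j<j_*}(\Pi+\mathcal E)B_j+B_{j_*}. \tag{19}
$$

Since $Z$ commutes with $N$, the operator $B_0=i[V,f]$ is charged. For $j\ge1$, let $B_j'$ be the neutral part of $B_j$, and $B_j''$ the part of $B_j'$ with at most one leg. We claim that

$$
|B_j|\le c\epsilon(\alpha T)^j,\qquad |B_j'|\le c\epsilon^2T(\alpha T)^{j-1},\qquad |B_j''|\le c\epsilon^2(\alpha T)^{j-1}\ln T. \tag{20}
$$

The first bound holds because each $\mathcal R$ costs at most $cT$ and each further $\mathcal L_1$ at most $c\alpha$. The second holds because $\mathcal R$ and $[Z,\cdot]$ preserve $r-r'$, so a neutral term needs a second vertex $V$.

For the third bound, consider the first application of $\mathcal R$. In case (a) it costs only a constant. In case (b) it shifts at least $n\ge2$ legs by a common $s\in[0,2T]$. If at most one leg remains in the end, one of these legs has been contracted with a later vertex. This produces a factor $C(\pm(s+s'))$, with $s'$ independent of $s$. Its modulus integrates over $s$ to at most $c\ln T$, uniformly in $s'$, and this replaces the cost $T$.

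We now estimate the right side of (19), using $\alpha T=\alpha^{1/(2n)}$. The last term satisfies $|B_{j_*}|\le c\epsilon^2\alpha$.

The shifts in case (b) are positive, and all other kernels decrease rapidly. So the legs of $B_j$ lie at $s\ge-T$, apart from a mass smaller than any power of $\alpha$, and (18) applies to $\mathcal EB_j$. The contributions to $\langle\mathcal U\mathcal EB_j\rangle_t$ are:

- Charged terms have at least $n$ legs and give $O(\epsilon T^{-n+1/4})=O(\epsilon^2\alpha^{1/4})$.
- Neutral terms with at least two legs give $O(\epsilon^2T^{-3/4})$.
- Neutral terms with one leg give $O(\epsilon^2T^{-3/4}\ln T)$.

Next, $\Pi B_0=0$, and $|\Pi B_j|\le c\epsilon^2\alpha T\ln T$ for $j\ge2$. The argument for the third bound in (20) also gives

$$
\Pi B_1=-\epsilon^2\int_0^{2T}\Pi\big[V_*,[e^{s\mathcal L_0}V_*,f]\big]\,ds+O(\epsilon^2\alpha\ln T).
$$

Expanding the double commutator turns the main term into

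$$
\mathcal Gf=\epsilon^2\gamma_\downarrow N[f(N-1)-f(N)]+\epsilon^2\gamma_\uparrow(N+1)[f(N+1)-f(N)], \tag{21}
$$

where

$$
\gamma_\downarrow=\int e^{i\Omega s}\langle F(s)F^\dagger\rangle_{\rm th}\,ds,\qquad \gamma_\uparrow=\int e^{-i\Omega s}\langle F^\dagger(s)F\rangle_{\rm th}\,ds
$$

and $F(s)=e^{s\mathcal L_0}F$. The integrands are $O(|s|^{-n})$, so extending the range from $[-2T,2T]$ to the whole line changes these coefficients by $O(1/T)$.

Finally, $|\tilde f-f|\le c\epsilon T$ and $\mathcal U=1+O(\alpha)$. Collecting all the errors in (17), we obtain

$$
\frac d{dt}\langle\mathcal U\tilde f\rangle_t=\langle\mathcal Gf\rangle_t+O(\epsilon^2\alpha^{3\eta}),\qquad \langle\mathcal U\tilde f\rangle_t=\langle f\rangle_t+O(\alpha^{3\eta}). \tag{22}
$$

### D. The rates

Let $K$ be the kernel of $F$. Let $\hat F(\nu_1,\dots,\nu_n)$ be the sum of $\int K(ds)\,e^{-i\sum_i\nu_is_i}$ over all permutations of the $\nu_i$. Wick's theorem gives

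$$
\gamma_\downarrow=\frac{2\pi}{n!}\int|\hat F|^2\,\delta\Big(\Omega-\sum_i\nu_i\Big)\prod_iJ(\nu_i)[1+n_B(\nu_i)]\,d\nu_i,\qquad \gamma_\uparrow=e^{-\beta\Omega}\gamma_\downarrow. \tag{23}
$$

By (A1), all $\nu_i$ are positive on the support of the delta function. We show that there

$$
\hat F=-\kappa\,\mathcal M_{[n]}. \tag{24}
$$

The operator $F$ comes from the terms of maximal degree at each order in $\alpha$. For such terms commutators reduce to Poisson brackets, so $\hat F$ can be read off from a formal classical solution, as with tree amplitudes in field theory [17].

Let $e_1,\dots,e_n$ be commuting symbols with $e_i^2=0$. A subscript $I$ denotes the coefficient of $\prod_{i\in I}e_i$. Treat $b$ and $b^\dagger$ as independent variables, and take the solution whose linear part is

$$
b=b^\dagger=0,\qquad \phi_s(t)=\sum_ie_i\,e^{-i\nu_i(t+s)}.
$$

For $2\le|I|<n$, the frequency $\nu_I$ is nonresonant. We may then choose the component $I$ proportional to $e^{-i\nu_It}$, with $x_I=-G(\nu_I)[W'(x)]_I$. All components are bounded and band-limited in $s$, so they may be inserted in the kernels and in the identities of part B.

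With $z=\alpha x$, these equations are the recursion (3), after the factors $\alpha^{|I|}e^{-i\nu_It}$ are removed. The equation $\dot b=-i\Omega b-i\kappa W'(x)$ therefore gives

$$
(\partial_t+i\Omega)\,b_{[n]}=i\epsilon\kappa\,\mathcal M_{[n]}\,e^{-i\Omega t}. \tag{25}
$$

By (16), the transformed variable $\tilde b=\mathcal Ub$ obeys

$$
(\partial_t+i\Omega)\,\tilde b=-i\,\mathcal U\big(\partial Z/\partial b^\dagger+\epsilon F\big)
$$

through degree $n$. Since $Z$ is neutral, each term of $\mathcal U\,\partial Z/\partial b^\dagger$ is a nonlinear monomial containing a factor $\tilde b$. Induction on $|I|$, using $\nu_I\ne\Omega$, shows that $\tilde b_I=0$ for all proper subsets $I$. Hence

$$
(\partial_t+i\Omega)\,\tilde b_{[n]}=-i\epsilon\hat Fe^{-i\Omega t}. \tag{26}
$$

The difference $\tilde b_{[n]}-b_{[n]}$ consists of products of lower components, so it is a constant times $e^{-i\Omega t}$. The left sides of (25) and (26) are therefore equal, which proves (24).

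It follows that $\epsilon^2\gamma_\downarrow=(1+\bar n)/\tau$ and $\epsilon^2\gamma_\uparrow=\bar n/\tau$. Thus $\mathcal G$ is the generator of (5).

### E. Completion of the proof

For the factorial moments $N_r=b^{\dagger r}b^r$,

$$
\tau\,\mathcal GN_r=-rN_r+r^2\bar n\,N_{r-1}.
$$

This system is triangular and damped. By (22) and induction on $r$, each $\langle N_r\rangle_t$ stays within $O(\alpha^{3\eta})$ of the corresponding moment of (5), uniformly for $t\le t_*$. By Lemma 1, the initial data for (5) may be taken from the state $\rho_{\rm th}^{1/2}yy^\dagger\rho_{\rm th}^{1/2}$.

These initial populations are bounded by a multiple of the thermal ones, and (5) preserves that bound. The limiting distributions therefore have geometric tails and are determined by their moments.

Take any sequence with $\alpha\to0$, $L$ sufficiently large and $t\le t_*$, and pass to a subsequence along which $t/\tau$ converges in $[0,\infty]$. The method of moments gives convergence of each population, and Scheffé's lemma gives convergence in $\ell^1$. This proves (6) for the states (9).

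To remove the truncation, use Duhamel's formula and $\psi_t\psi_t^\dagger\le c\rho_W$:

$$
\|(e^{-iHt}-e^{-iH_Wt})\psi_0\|\le c\,t\,\|(H-H_W)\rho_W^{1/2}\|\le c\,t_*\,\alpha^{-2}\exp(-c'\alpha^{-2\eta})\to0.
$$

For the second inequality, the Feynman–Kac formula bounds the distribution of $x$ in $\rho_W$ by $e^{\beta\sup|W|}$ times a Gaussian of bounded variance. The function $H-H_W$ vanishes for $|x|\le\alpha^{-\eta}$ and grows at most exponentially.

It remains to approximate the prescribed initial state. Write $\rho_{\rm th}=\rho_b\otimes\rho_a$. The Weyl operators of the local mode separate trace-class operators, so the vectors $\rho_b^{1/2}e^{iq}$ span a dense set. Their combinations approximate $\sigma^{1/2}$.

The loaded band is a thermal state displaced by $\langle a_j\rangle=F_0g_j/\omega_j$. Mode by mode, one checks that it is proportional to $\rho_a^{1/2}e^{\ell}\rho_a^{1/2}$. Since $\ell$ is Gaussian in $\rho_a$ with convergent variance, $e^{\ell/2}$ can be approximated in mean square by a trigonometric polynomial in $\ell$, uniformly for large $L$.

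Hence $\psi_0\psi_0^\dagger$ approximates the initial state arbitrarily well in trace norm, for suitable $y$ and small $\alpha$. Both the exact evolution and (5) are contractions, so (6) follows. ∎

## III. The Model Hamiltonian

We take the model of Ref. [1] before any terms are discarded. An adsorbate of mass $m$ is bound to one atom, of mass $M$, of a harmonic substrate:

$$
H=\frac{p^2}{2m}+H_{\rm sub}+E_0\big(e^{-2\alpha x}-2e^{-\alpha x}\big),\qquad x=u-v,\qquad E_0=\frac k{2\alpha^2}. \tag{27}
$$

The spring constant $k>m\omega_0^2$ is fixed, so $\alpha\to0$ is the limit of a deep well. Including $kx^2/2$ in $H_0$ and passing to normal modes gives (1), up to a constant, with

$$
Y(z)=\tfrac k2\big(e^{-2z}-2e^{-z}+1-z^2\big),\qquad -Y^{(r+1)}(0)=(-1)^r(2^r-1)k\quad(r\ge2). \tag{28}
$$

Suppose the substrate frequencies lie in $(0,\omega_0]$, and that the normalized local density of states of $v$ converges weakly to $D(\nu)$. Solving the harmonic equations gives

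$$
\frac1{G(\omega)}=k-\Big[\frac1{m\omega^2}-G_v(\omega)\Big]^{-1},\qquad G_v(\omega)=\frac1M\int_0^{\omega_0}\frac{D(\nu)\,d\nu}{\nu^2-\omega^2}. \tag{29}
$$

For $\omega>\omega_0$, the subtracted term is positive, increasing, unbounded and smaller than $m\omega^2$. So $1/G$ has exactly one zero above the band. This zero is $\Omega$, and $\kappa^{-2}=-(1/G)'(\Omega)$. Moreover,

$$
kG(\omega)>1\qquad(\omega_0<\omega<\Omega). \tag{30}
$$

Equation (29) also holds at finite $L$. Expanding it at $\omega=0$ gives the sum rules

$$
\frac{2\kappa^2}\Omega+\sum_j\frac{2g_j^2}{\omega_j}=\frac1k,\qquad \frac{2\kappa^2}{\Omega^3}+\sum_j\frac{2g_j^2}{\omega_j^3}=\frac m{k^2}.
$$

The second supplies the bound required in (A2). Convergence of $G$ away from the band then gives convergence of $\Omega$, $\kappa$ and the band measure. The density of that measure is

$$
J(\omega)=\frac{m^2\omega^4\,{\rm Im}\,G_v}{\pi|\Delta|^2},\qquad \Delta=k-m\omega^2-km\omega^2G_v. \tag{31}
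$$

For the Debye spectrum $D(\nu)=3\nu^2/\omega_0^3$,

$$
G_v(\omega+i0)=\frac3{M\omega_0^3}\Big[\omega_0+\frac\omega2\ln\frac{\omega_0-\omega}{\omega_0+\omega}+\frac{i\pi\omega}2\Big].
$$

Here $\Delta$ has no zero on $[0,\omega_0)$ and diverges logarithmically at $\omega_0$. Thus $G$ is bounded near the band, and the band measure has no singular part.

The function $J/\omega$ is smooth on $[0,\omega_0)$. Near the edge its derivative is $O\big((\omega_0-\omega)^{-1}|\ln(\omega_0-\omega)|^{-3}\big)$, which is integrable. Hence (A2) holds, and $J>0$ inside the band. Assumption (A1) holds whenever $\Omega/\omega_0$ is not an integer.

## IV. Analysis and Discussion

To apply the theorem we must show that the rate is nonzero. Write $\mathcal M_I=kA_I$ and $\theta_I=kG(\nu_I)$. The first two amplitudes are

$$
A_{[2]}=3,\qquad A_{[3]}=9(\theta_{12}+\theta_{13}+\theta_{23})-7. \tag{32}
$$

The vertices (28) alternate in sign, so cancellations at higher order are conceivable. The following result excludes them.

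**Proposition.** *For the Morse bond, every $n\ge2$, and all $\nu_i\in[0,\omega_0]$ with $\sum_i\nu_i=\Omega$,*

$$
A_{[n]}\ge\frac{(2n-1)!}{n!}. \tag{33}
$$

*Proof.* In the algebra of the symbols $e_i$, the recursion reads

$$
A=z-e^{-z}+e^{-2z},\qquad z_I=\theta_IA_I.
$$

Put $w=1-e^{-z}$ and $\Lambda=\sum_{r\ge2}w^r/r$. Then $z=w+\Lambda$ and $A=w^2+\Lambda$. Therefore $w_{\{i\}}=1$ and

$$
w_I=\theta_I\,[w^2]_I+(\theta_I-1)\,\Lambda_I\qquad(2\le|I|<n).
$$

The right side involves only proper subsets of $I$. By (30), all its coefficients are nonnegative and increase with $\theta_I$. By induction, $A_{[n]}$ is at least its value when every $\theta_I=1$.

In that case we may take $w=e+w^2$, with $e=\sum_ie_i$, and then $A=-\ln(1-w)-e$. By Lagrange inversion, the coefficient of $e^n$ in $A$ is $\frac1n\binom{2n-1}{n-1}$. Since $e^n=n!\,e_1\cdots e_n$, this gives (33). ∎

The theorem therefore applies to the Debye–Morse model whenever $\Omega/\omega_0$ is not an integer.

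Now consider the stick-slip event of Ref. [1]. Starting from harmonic equilibrium, the adsorbate is displaced by $F_0/k$ and released. This displacement turns $H_0$ into $H_0-F_0x$ plus a constant, so the state is of the form required in Sec. II, with $\langle b\rangle=F_0\kappa/\Omega$. By (5), the limiting energy distribution of the local mode has a mean $E(t)$ given by

$$
E(t)-\Omega\bar n=\frac{F_0^2\kappa^2}{\Omega}\,e^{-t/\tau}. \tag{34}
$$

The exponential law fitted in Ref. [1] thus follows from the Hamiltonian, at every order $n$. Of the stored energy $F_0^2/2k$, the fraction $2k\kappa^2/\Omega$ is trapped in the local mode. The rest is already in the band at release.

For $n=2$, Eq. (4) becomes

$$
\frac1\tau=9\pi\alpha^2k^2\kappa^2\int_{\Omega-\omega_0}^{\omega_0}J(\nu)J(\Omega-\nu)\,[1+n_B(\nu)+n_B(\Omega-\nu)]\,d\nu. \tag{35}
$$

Keeping only $uv^2$ amounts to using the bare adsorbate mode and replacing $J$ by ${\rm Im}\,G_v/\pi$. By (31), this omits a factor $m^2\nu^4/|\Delta|^2$ for each phonon. This reduction factor is known from Golden Rule calculations [3,4]. The theorem shows that (35) is the true leading rate.

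For $n\ge3$, the Golden Rule with the direct vertex is incorrect even at leading order, and even when exact normal modes are used. It keeps only the partition into singletons in (3), whose modulus in $A_{[n]}$ is $2^n-1$. Denote the resulting time by $\tau_{\rm dir}$. Since (33) holds pointwise under the integral (4),

$$
\frac{\tau_{\rm dir}}{\tau}\ge\left[\frac{(2n-1)!}{n!\,(2^n-1)}\right]^2, \tag{36}
$$

whatever the temperature, the masses or the admissible substrate spectrum. The right side is $400/49$ for $n=3$, is $196$ for $n=4$, and exceeds $9500$ for $n=5$. It grows asymptotically as $4^n[(n-1)!]^2/(4\pi n)$. Factorial growth of tree amplitudes is familiar in scalar field theory [17]. Here it gives a rigorous bound on a relaxation time.

The divergence of the two-phonon time at $\Omega=2\omega_0$ marks the first of a sequence of steps. In the $n$th frequency interval $\tau$ is proportional to $E_0^{\,n-1}$, so

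$$
\lim_{E_0\to\infty}\frac{\ln\tau}{\ln E_0}=\lceil\Omega/\omega_0\rceil-1,
$$

with the prefactor given by (3) and (4).

## V. Concluding Remarks

We have derived the population dynamics of a high-frequency adsorbate from its full Hamiltonian and obtained the leading relaxation time at every multiphonon order. For the Morse bond the rate never vanishes, and from three phonons onward it exceeds the direct Golden Rule value by at least the factor (36).

The result is asymptotic in $\alpha$ at fixed $n$. For the bond parameters of Ref. [1], the natural small quantity $\hbar\sqrt{k/m}/2E_0$ is about $0.013$, but we have not computed the constants in the error bounds. The theorem controls the energy distribution of the local mode. It does not describe the coherences of the RDM or the threshold regions $\Omega\approx n\omega_0$. Electronic damping and anharmonicity within the substrate lie outside the model.

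## References

1. A. Özpineci, D. Leitner and S. Ciraci, *Reduced Density Matrix Approach to Phononic Dissipation in Friction*, arXiv preprint (September 1999).
2. A. Nitzan and J. Jortner, Mol. Phys. **25**, 713 (1973).
3. B. N. J. Persson and R. Ryberg, Phys. Rev. B **40**, 10273 (1989).
4. R. Brako and D. Šokčević, arXiv:cond-mat/9712026.
5. S. A. Egorov and J. L. Skinner, J. Chem. Phys. **103**, 1533 (1995); **105**, 10153 (1996).
6. V. Hizhnyakov, Europhys. Lett. **45**, 508 (1999).
7. E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).
8. M. Merkli, arXiv:1908.01984; arXiv:2105.00023.
9. J. Agerskov and F. Nathan, arXiv:2603.04504.
10. H. Maassen, J. Stat. Phys. **34**, 239 (1984); M. Könenberg, arXiv:1101.1188.
11. F. Bonetto and A. Maiocchi, arXiv:2510.20003.
12. D. Bambusi and S. Cuccagna, Amer. J. Math. **133**, 1421 (2011); Z. Lei, J. Liu and Z. Yang, arXiv:2201.06490.
13. G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Series III (1977).
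14. J. Lukkarinen and H. Spohn, Invent. Math. **183**, 79 (2011).
15. H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).
16. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).
17. L. S. Brown, Phys. Rev. D **46**, R4125 (1992); M. B. Voloshin, Nucl. Phys. B **383**, 233 (1992).
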